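\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Rn}{\mathbb R^n}

\begin{document}

\title[Endpoint estimates for the distribution function]{Rubio de Francia's extrapolation theory: endpoint estimates for the distribution function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a sublinear operator whose norm from $L^p(w)$ into $L^{p,\infty}(w)$ is $O([w]_{A_p}^\beta)$, for a single $p$. We estimate the distribution function of $Tf$ with respect to an arbitrary weight, at the endpoint which is excluded from the formulas of Carro, Soria and Torres. If $\beta=1/p$, then $T$ satisfies the Fefferman--Stein inequality and so is of weak type $(1,1)$. If $\beta>1/p$ and $p>1$, the estimate holds on $L(\log L)^{a}\log\log\log L$, where $a=(p-1)(\beta-1/p)$, and this is optimal. We also find the best exponents for the maximal operator acting on the weight, and for weak-type extrapolation to smaller $p$.
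\end{abstract}

\maketitle

\section{Introduction}

Rubio de Francia's theorem \cite{R} says that weighted inequalities for all $A_p$ weights, at one exponent $p$, carry over to every exponent larger than $1$. Its weak-type version starts from two functions $f,g\ge0$ such that, for a fixed $1\le p<\infty$,
\begin{equation}\label{H}
\|g\|_{L^{p,\infty}(w)}\le\varphi([w]_{A_p})\,\|f\|_{L^p(w)}\qquad\text{for all } w\in A_p,
\end{equation}
where $\varphi\ge1$ is nondecreasing. Write $\lambda^u_g(y)=u(\{|g|>y\})$ and $M_rf=M(|f|^r)^{1/r}$. Carro, Soria and Torres \cite[Theorems 2.1 and 2.2]{CST} deduced from \eqref{H} that, for every weight $u$ and all $r,s>1$,
\begin{equation}\label{CST}
\lambda^u_g(y)\le \lambda^u_{M_rf}(y)+\frac{C_{r,s}}y\int f\,M_s(u\chi_{\{g>y\}}),
\end{equation}
together with a variant in which $M_r$ is replaced by $M$, and $f/y$ by $(f/y)^q$, $q>1$. Their argument gives $C_{r,s}=\varphi(C(r')^{p-1}s')^p$.

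Later work has approached the endpoint $r=s=1$ in several ways. If $\varphi(t)=Ct^\beta$, extrapolation with sharp constants \cite{D} gives $L^q$ bounds of order $(q')^{\beta(p-1)}$ as $q\to1$. For sublinear operators, arguments of Yano--Antonov type turn such bounds into estimates near $L^1$ with logarithmic exponent $\beta(p-1)$; see \cite{A,AABC}, and Carro and Domingo-Salazar \cite{CD} for the theory with $A_1$ weights. Restricted weak type $(1,1)$ follows from estimates for a class larger than $A_p$ \cite{CGS,BC}. Recently, Laukkarinen and Lorist \cite{LL} observed that $A_p$ bounds imply $(r,s)$-sparse bounds, again for $r,s>1$ only.

Our aim is to find the endpoint form of \eqref{CST}. Put $\ell_1(t)=\log(e+t)$ and $\ell_{j+1}=\ell_1\circ\ell_j$. Let $T$ be sublinear, suppose that the pairs $(|f|,|Tf|)$ satisfy \eqref{H} with $\varphi(t)=Ct^\beta$, and set
\begin{equation}\label{ab}
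b=\beta-\frac1p,\qquad a=(p-1)b=\beta(p-1)-\frac1{p'}.
\end{equation}
Theorem~\ref{main} shows that, if $b=0$, then $\lambda^u_{Tf}(y)\lesssim y^{-1}\int|f|\,Mu$ for every weight $u$. If $b>0$, it gives
\begin{equation}\label{goal}
\lambda^u_{Tf}(y)\lesssim\int\Phi\Big(\frac{|f|}y\Big)Mu+\frac1y\int|f|\,M_\Psi u,
\end{equation}
where, for any $\varepsilon>0$,
$$
\Phi(t)=t\,\ell_1(t)^a\,\ell_3(t),\qquad\Psi(t)=t\,\ell_1(t)^b\,\ell_2(t)^{1+\varepsilon}
$$
(and $\Phi(t)=t$ if $p=1$). Since $u$ is arbitrary, it may be replaced on the right by $u\chi_{\{|Tf|>y\}}$, as in \eqref{CST}. Inequality \eqref{goal} is false for any $o(\Phi)$ in place of $\Phi$, and it is false for $\varepsilon=0$. Thus the logarithmic exponent is $\beta(p-1)-1/p'$ rather than $\beta(p-1)$, and the hypothesis forces weak type $(1,1)$ exactly when $\beta\le1/p$. A small gap remains in the finer description of the admissible $\Psi$; see Remark~\ref{gap}.

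For arbitrary pairs $(f,g)$ we prove a sharper version of \eqref{CST}, which yields strong-type estimates with no interpolation, and we show that no endpoint estimate can hold in that generality. Our method also shows that, for any sublinear operator, the linear $A_1$ bound is equivalent to the Muckenhoupt--Wheeden inequality. Section~\ref{S:appl} contains the optimal exponents in weak-type extrapolation. Section~\ref{S:strong} finds the endpoint under a strong-type hypothesis.

We now fix the notation. A weight is a nonnegative locally integrable function on $\Rn$, and $\av{h}_Q$ is the average of $h$ over a cube $Q$. We put $\kappa_Q(v)=\av{v^{1-p'}}_Q^{p-1}$, understood as $\operatorname{ess\,sup}_Qv^{-1}$ if $p=1$, and
$$
[u,v]_{A_p}=\sup_Q\av{u}_Q\,\kappa_Q(v),\qquad [w]_{A_p}=[w,w]_{A_p}.
$$
If $\Psi(t)=t\psi(t)$, with $\psi\ge1$ nondecreasing, then
$$
M_\Psi u(x)=\sup_{Q\ni x}\ \inf\{\Lambda>0:\av{\Psi(u/\Lambda)}_Q\le1\}\ge Mu(x).
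$$
Operators are defined on the space $L^\infty_c$ of bounded functions with compact support, and $f\in L^\infty_c$ whenever we write $Tf$. Sublinear means only that $|T(f_1+f_2)|\le|Tf_1|+|Tf_2|$ a.e. We say that $T$ satisfies \eqref{H} if all the pairs $(|f|,|Tf|)$ do. Unless otherwise stated, $C$ and $c$ depend only on $n$ and $p$, while the constants in $\lesssim$ may also depend on $\varphi$ and $\psi$. We set $c_p=1$ if $p>1$, and $c_1=0$.

We shall use the inequalities of Coifman--Rochberg \cite{CR} and Fefferman--Stein \cite{FS}: for $r,q>1$,
\begin{gather}
\av{M_rh}_Q\le Cr'\inf_QM_rh,\label{CR}\\
\lambda^u_{Mh}(t)\le\frac Ct\int|h|\,Mu,\qquad\int(Mh)^qu\le C_q\int|h|^qMu.\label{FS}
\end{gather}
We also need the sharp reverse H\"older inequality \cite{HP}: if $w\in A_p$, then
\begin{equation}\label{RH}
\av{w^s}_Q^{1/s}\le2\av{w}_Q\qquad\text{for }1<s\le1+c/[w]_{A_p}.
\end{equation}

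\section{Main results on distribution functions}

\subsection{Classical case}

The proof of \eqref{CST} tests \eqref{H} on a product $(M_rf)^{1-p}M_su$. We change this weight in two ways. The first gains a full power of the $A_p$ constant.

\begin{lemma}\label{cone}
If $[v]_{A_p}\le K$ and $[U,v]_{A_p}\le1$, then $w=U+v/K$ satisfies $[w]_{A_p}\le2K$.
\end{lemma}

\begin{proof}
Since $w\ge v/K$, we have $\kappa_Q(w)\le K\kappa_Q(v)$. Hence
$\av{w}_Q\kappa_Q(w)\le K[U,v]_{A_p}+[v]_{A_p}\le2K$.
\end{proof}

The second replaces the product $(r')^{p-1}s'$ by
$$
K_{r,s}=\max\{(r')^{p-1},\,s'\}.
$$

\begin{lemma}\label{sep}
Let $1<r,s<\infty$, $\tau>0$ and $f\ge0$. Let $U\neq0$ be a bounded weight, which vanishes on $\{M_rf>\tau\}$ if $p>1$. Then there is a weight $v$ such that
$$
[U,v]_{A_p}\le1,\qquad[v]_{A_p}\le CK_{r,s},\qquad f^pv\le C\min\{f^p,\tau^{p-1}f\}\,M_sU.
$$
\end{lemma}

\begin{proof}
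Put $H=M_sU$. If $p=1$, take $v=H$ and use \eqref{CR}. If $p>1$, let
$$
F=\tau+f+\frac{M_rf}{r'},\qquad v=(F/\tau)^{1-p}H.
$$
The last assertion holds because $F\ge\max\{f,\tau\}$. By \eqref{CR}, for every cube $Q$,
\begin{equation}\label{F}
\av{F}_Q\le C\big(\tau+\inf_QM_rf\big)\le Cr'\inf_QF.
\end{equation}
Also, $\kappa_Q(v)\le\av{F/\tau}_Q^{p-1}/\inf_QH$.

Suppose that $3Q$ meets $\{M_rf\le\tau\}$. Then \eqref{F}, applied to $3Q$, gives $\av{F}_Q\le C\tau$, and so $\kappa_Q(v)\le C/\inf_QH$. Moreover, $\av{U}_Q\le\inf_QH$ and $\av{v}_Q\le\av{H}_Q\le Cs'\inf_QH$. Therefore $\av{U}_Q\kappa_Q(v)\le C$ and $\av{v}_Q\kappa_Q(v)\le Cs'$.

Otherwise $U=0$ on $3Q$. Then $\av{U}_Q=0$ and $\sup_QH\le3^n\inf_QH$, so that, by \eqref{F},
$$
\av{v}_Q\kappa_Q(v)\le3^n\big(\av{F}_Q/\inf_QF\big)^{p-1}\le C(r')^{p-1}.
$$
It remains to multiply $v$ by a large constant.
\end{proof}

\begin{theorem}\label{pairs}
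Let $(f,g)$ satisfy \eqref{H}, let $1<r,s<\infty$ and $K=K_{r,s}$. For every weight $u$ and all $y,\tau>0$, writing $u_y=u\chi_{\{g>y\}}$, we have
$$
\lambda^u_g(y)\le c_p\lambda^u_{M_rf}(\tau)+\frac{C\varphi(CK)^p}{y^p}\int\min\{f^p,\tau^{p-1}f\}\Big(u_y+\frac{M_su_y}K\Big).
$$
\end{theorem}

\begin{proof}
Let $U_0=u_y\chi_{\{M_rf\le\tau\}}$ if $p>1$, and $U_0=u_y$ if $p=1$. We must estimate $\int U_0$, and we may assume $U_0\ne0$. Let $U=\min\{U_0,N\}$, take $v$ from Lemma~\ref{sep}, and put $w=U+v/(CK)$. By Lemma~\ref{cone} and \eqref{H},
$$
y^p\int U\le y^p\lambda^w_g(y)\le\varphi(2CK)^p\Big(\int f^pU+\frac1{CK}\int f^pv\Big).
$$
Since $f\le M_rf$ a.e., we have $f^pU=\min\{f^p,\tau^{p-1}f\}U$. Now let $N\to\infty$.
\end{proof}

Take $\tau=y$. As $u_y\le M_su_y$ and $\min\{f^p,y^{p-1}f\}\le y^{p-q}f^q$ for $1\le q\le p$, the theorem contains \eqref{CST} and, by \eqref{FS}, its variant. It can also be integrated in $y$. In \cite{CST}, the step from weak to strong type is made by interpolation, which requires a sublinear operator.

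\begin{corollary}
Let $(f,g)$ satisfy \eqref{H} with $p>1$. If $1<q<p$ and $s>1$, then $\int g^qu\le C_{q,s,\varphi}\int f^qM_su$ for every weight $u$. Consequently, $\|g\|_{L^t(w)}\le C_{t,w,\varphi}\|f\|_{L^t(w)}$ for all $1<t<\infty$ and $w\in A_t$.
\end{corollary}

\begin{proof}
Take $1<r<q$ and $\tau=y$ in Theorem~\ref{pairs}, multiply by $y^{q-1}$ and integrate. The first term is handled by \eqref{FS}, and the second by
$$
\int_0^\infty y^{q-p-1}\min\{f^p,y^{p-1}f\}\,dy=\Big(\frac1{q-1}+\frac1{p-q}\Big)f^q.
$$
Given $w\in A_t$, choose $1<q<\min\{p,t\}$ with $w\in A_{t/q}$, and put $m=(t/q)'$. Then $w^{1-m}\in A_m$, so $M_s$ is bounded on $L^m(w^{1-m})$ for $s$ close to $1$. Take the supremum over $u$ in the unit ball of this space, which is the dual of $L^{t/q}(w)$.
\end{proof}

\subsection{Two weights case}

For a sublinear operator, the term $u_y$ in Theorem~\ref{pairs} can be removed. The constants are then governed by the nondecreasing function
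$$
\Gamma(K)=\varphi(1)+\inf_{t\ge K}\,t^{-1/p}\varphi(t),\qquad K\ge1.
$$
If $\varphi(t)=Ct^\beta$ and $b\ge0$, then $\Gamma(K)\approx K^b$. The random splitting in the next proof is a standard decoupling device; it is used for sparse forms in \cite{LL}.

\begin{theorem}\label{two}
Let $T$ be sublinear and satisfy \eqref{H}. Then, for every $v\in A_p$ and every weight $u$,
$$
\|Tf\|_{L^{p,\infty}(u)}\le C\,[u,v]_{A_p}^{1/p}\,\Gamma(2[v]_{A_p})\,\|f\|_{L^p(v)}.
$$
\end{theorem}

\begin{proof}
We may assume $[u,v]_{A_p}=1$, and then $u\le v$ a.e. Fix $K\ge[v]_{A_p}$. For any measurable set $B$, apply \eqref{H} to $f\chi_B$ with the weight $u\chi_{B^c}+v/K$. By Lemma~\ref{cone},
\begin{equation}\label{off}
u(\{x\notin B:|T(f\chi_B)(x)|>y\})\le\frac{\varphi(2K)^p}{Ky^p}\int|f|^pv.
\end{equation}
Let $V_j=\{2^j\le v<2^{j+1}\}$, $j\in\mathbb Z$. By \eqref{H} with $w=1$,
\begin{equation}\label{diag}
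\sum_ju(\{x\in V_j:|T(f\chi_{V_j})(x)|>y\})\le\frac{2\varphi(1)^p}{y^p}\int|f|^pv.
\end{equation}

For $I\subset\mathbb Z$ put $B_I=\bigcup_{j\in I}V_j$, and suppose first that $f=f\chi_{B_J}$ with $J$ finite. Let $x\in V_j$ satisfy $|Tf(x)|>3y$ and $|T(f\chi_{V_j})(x)|\le y$. Whenever $J\setminus\{j\}$ is split into two sets, sublinearity shows that one of them, say $I$, has $|T(f\chi_{B_I})(x)|>y$. Hence $x$ belongs to the set in \eqref{off}, with $B=B_I$, for at least a quarter of all $I\subset J$. Averaging \eqref{off} over $I$ and adding \eqref{diag}, we get
$$
\lambda^u_{Tf}(3y)\le\Big(2\varphi(1)^p+\frac{4\varphi(2K)^p}K\Big)\frac1{y^p}\int|f|^pv.
$$
For general $f$, put $f_N=f\chi_{\{2^{-N}\le v<2^N\}}$. Then
$$
\lambda^u_{Tf}(4y)\le\lambda^u_{Tf_N}(3y)+\lambda^v_{T(f-f_N)}(y),
$$
and the last term tends to $0$ by \eqref{H}. Finally, take the infimum over $K$.
\end{proof}

\begin{corollary}\label{equiv}
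Let $T$ be sublinear and $1\le p<\infty$. Then $T$ satisfies \eqref{H} with $\varphi(t)$ a multiple of $t^{1/p}$ if and only if
$$
\|Tf\|_{L^{p,\infty}(u)}\lesssim[u,v]_{A_p}^{1/p}\|f\|_{L^p(v)}
$$
for every weight $u$ and every measurable $v>0$.
\end{corollary}

\begin{proof}
One implication is the case $u=v$. For the other, $\Gamma$ is bounded, and by monotone convergence we may assume $[u,v]_{A_p}\le1$ and $u\le N$. The weight $\tilde v=\min\{v,N\}+\varepsilon$ is bounded above and below, so it is in $A_p$. Since $\kappa_Q(\tilde v)\le C(\kappa_Q(v)+1/N)$, we have $[u,\tilde v]_{A_p}\le C$. Apply Theorem~\ref{two} to $(u,\tilde v)$ and let $\varepsilon\to0$.
\end{proof}

\begin{remark}
For $p=1$, the corollary says that the linear $A_1$ bound is equivalent to the Muckenhoupt--Wheeden inequality $T:L^1(Mu)\to L^{1,\infty}(u)$. In particular, the failure of the latter for the Hilbert transform \cite{RT} already implies the failure of the former, which was established separately; see \cite{NRVV,LNO}.
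\end{remark}

\subsection{Endpoint case}

We can now state the main result.

\begin{theorem}\label{main}
Let $1\le p<\infty$, and let $T$ be sublinear and satisfy \eqref{H}.
\begin{enumerate}
\item[(a)] If $\liminf_{t\to\infty}t^{-1/p}\varphi(t)<\infty$, then, for every weight $u$ and $y>0$,
$$
\lambda^u_{Tf}(y)\lesssim\frac1y\int|f|\,Mu.
$$
\item[(b)] Suppose that $\varphi(2t)/\varphi(t)$ is bounded. Let $\Phi(t)=t\,\Gamma(\ell_1(t)^{p-1})\,\ell_3(t)$ if $p>1$, and $\Phi(t)=t$ if $p=1$. Let $\Psi(t)=t\psi(t)$, where $\psi\ge1$ is nondecreasing and
\begin{equation}\label{dini}
\sum_{k\ge0}\frac{\Gamma(2^k)\log(e+k)}{\psi(e^{2^k})}<\infty.
\end{equation}
Then \eqref{goal} holds for every weight $u$ and $y>0$.
\end{enumerate}
\end{theorem}

Condition \eqref{dini} holds for $\psi=\Gamma(\ell_1)\,\ell_2^{1+\varepsilon}$, which gives the statement in the Introduction. The proof starts from the following version of \eqref{CST}.

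\begin{proposition}\label{single}
Let $T$ be sublinear and satisfy \eqref{H}. If $1<r,s<\infty$ and $\gamma\ge\Gamma(CK_{r,s})$, then, for every weight $u$ and $y>0$,
$$
\lambda^u_{Tf}(y)\le c_p\lambda^u_{M_rf}(y/\gamma)+\frac{C\gamma}y\int|f|\,M_su.
$$
\end{proposition}

\begin{proof}
We may assume that $u$ is bounded. Put $\tau=y/\gamma$ and $U=u\chi_{\{M_rf\le\tau\}}$, or $U=u$ if $p=1$. If $U\neq0$, Lemma~\ref{sep} and Theorem~\ref{two} give
$\lambda^U_{Tf}(y)\le C\gamma^py^{-p}\tau^{p-1}\int|f|M_sU$, and $\gamma^py^{-p}\tau^{p-1}=\gamma/y$.
\end{proof}

The second ingredient is a truncated form of the lemma of Stein and Weiss \cite{SW}. Put $\varepsilon_k=(2k+2)^{-2}$, so that $\sum_{k\ge0}\varepsilon_k<1/2$.

\begin{lemma}\label{SW}
Let $G_k\ge0$ satisfy $\lambda^u_{G_k}(t)\le\alpha_k/t$ for $\varepsilon_k\le t\le1$. Then
$$
\int_{\{\varepsilon_k<G_k\le1\}}G_k\,u\le C\alpha_k\log(e+k),\qquad
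u\Big(\Big\{\sum_kG_k>1\Big\}\Big)\le C\sum_k\alpha_k\log(e+k).
$$
\end{lemma}

\begin{proof}
The integral is at most $\varepsilon_k\lambda^u_{G_k}(\varepsilon_k)+\int_{\varepsilon_k}^1\lambda^u_{G_k}(t)\,dt$. If $\sum G_k>1$, then either some $G_k>1$, or $\sum G_k\chi_{\{\varepsilon_k<G_k\le1\}}>1/2$. Now use Chebyshev's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Replacing $T$ by $f\mapsto y^{-1}T(yf)$, we may take $y=1$. By monotone convergence, we may take $u$ bounded and nonzero. Note that
\begin{equation}\label{interp}
M_sU\le\|U\|_\infty^{1/s'}(MU)^{1/s}.
\end{equation}

In case (a), $\gamma=\sup\Gamma$ is finite. Proposition~\ref{single} and \eqref{FS} give
$$
\lambda^u_{Tf}(1)\le C\int(\gamma|f|)^rMu+C\gamma\int|f|\,M_su.
$$
Let $r,s\to1$, using \eqref{interp} and dominated convergence.

We turn to (b). Here $\Gamma(2K)\lesssim\Gamma(K)$. We split both $f$ and $u$ at doubly exponential heights, a scale familiar from \cite{A,DLR}.

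\medskip\noindent
\emph{Step 1: a single scale.} For $k\ge0$, let
$$
\gamma_k=\Gamma(2^k),\qquad s_k=1+2^{-k},\qquad L_k=2^{k/(p-1)},\qquad r_k=1+1/L_k,
$$
with $L_k=\infty$ if $p=1$. We claim that, for every weight $U$ and $h\in L_c^\infty$,
\begin{equation}\label{scale}
\lambda^U_{Th}(t)\lesssim\frac{\gamma_k}t\int|h|\,M_{s_k}U\qquad\text{if }|h|\le e^{L_k}\text{ and }t\ge\varepsilon_k/2.
\end{equation}
For $p=1$ this is Proposition~\ref{single}. For $p>1$ we have $K_{r_k,s_k}\le C2^k$, so the proposition applies with some $\gamma\approx\gamma_k$. By \eqref{FS},
\begin{equation}\label{Mr}
\lambda^U_{M_{r_k}h}(t/\gamma)\le C\Big(\frac{\gamma e^{L_k}}t\Big)^{1/L_k}\frac\gamma t\int|h|\,MU\lesssim\frac{\gamma_k}t\int|h|\,MU,
\end{equation}
because $\log(\gamma/t)\lesssim k+1\lesssim L_k$. This proves \eqref{scale}.

\medskip\noindent
\emph{Step 2: the decomposition.} For $z\in\Rn$, and for $x$ with $u(x)>0$, define
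$$
i_k(z)=\lfloor2^{-k}\log Mu(z)\rfloor,\qquad j_k(x)=\lfloor2^{-k}\log u(x)\rfloor,
$$
$$
D_k=\{|f|\le e^{L_k}\},\qquad Z_k(x)=\{z:\ j_k(x)\le i_k(z)+1\},
$$
and $D_{-1}=\emptyset$. Since $i_{k+1}=\lfloor i_k/2\rfloor$ and $j_{k+1}=\lfloor j_k/2\rfloor$, the sets $Z_k(x)$ increase with $k$. Since $u$ is bounded and $Mu$ is bounded below on the support of $f$, this support is contained in $D_k\cap Z_k(x)$ for all large $k$, uniformly in $x$. Put
\begin{align*}
g_k(x)&=\big|T\big(f\chi_{D_k\setminus D_{k-1}}\,\chi_{Z_k(x)}\big)(x)\big|,\qquad k\ge0,\\
h_k(x)&=\big|T\big(f\chi_{D_{k-1}}\,\chi_{Z_k(x)\setminus Z_{k-1}(x)}\big)(x)\big|,\qquad k\ge1,
\end{align*}
and $h_0=0$. The two sets appearing at step $k$ partition the increment of $D_k\cap Z_k(x)$, and they depend on $x$ only through the integer $j_0(x)$. Hence
\begin{equation}\label{dec}
|Tf|\le\sum_k(g_k+h_k)\qquad u\text{-a.e.},
\end{equation}
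with finitely many nonzero terms. Write $u_{k,j}=u\chi_{\{j_k=j\}}$, and let $t\ge\varepsilon_k/2$.

\medskip\noindent
\emph{Step 3: the functions $g_k$.} On $\{j_k=j\}$, the set $Z_k(x)$ is the fixed set $\{i_k\ge j-1\}$. Applying \eqref{scale} with $U=u_{k,j}$ and summing in $j$,
$$
\lambda^u_{g_k}(t)\lesssim\frac{\gamma_k}t\int_{D_k\setminus D_{k-1}}|f(z)|\sum_{j\le i_k(z)+1}M_{s_k}u_{k,j}(z)\,dz.
$$
With $i=i_k(z)$, we have $\|u_{k,j}\|_\infty\le e^{2^k(j+1-i)}Mu(z)$. So \eqref{interp} gives
$$
M_{s_k}u_{k,j}(z)\le\exp\Big(\frac{2^k}{2^k+1}(j+1-i)\Big)Mu(z),
$$
and the sum in $j$ is at most $CMu(z)$. Therefore
\begin{equation}\label{gk}
\lambda^u_{g_k}(t)\lesssim\frac{\gamma_k}t\int_{D_k\setminus D_{k-1}}|f|\,Mu.
\end{equation}

\medskip\noindent
\emph{Step 4: the functions $h_k$.} On $\{j_{k-1}=j\}$, the set $Z_k(x)\setminus Z_{k-1}(x)$ is fixed. If $z$ belongs to it and $i=i_{k-1}(z)$, then $j\ge i+2$ and $\lfloor j/2\rfloor\le\lfloor i/2\rfloor+1$, whence $j-i\in\{2,3\}$. By \eqref{scale},
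$$
\lambda^u_{h_k}(t)\lesssim\frac{\gamma_k}t\int|f(z)|\sum_{j-i_{k-1}(z)\in\{2,3\}}M_{s_k}u_{k-1,j}(z)\,dz.
$$
Fix $z$ and one of these two values of $j$. Put $U=u_{k-1,j}$ and $\Lambda=2M_\Psi u(z)$. Wherever $U\ne0$,
$$
e^{2^{k-1}}Mu(z)\le U\le e^{2^{k+1}}Mu(z).
$$
We claim that
$$
MU(z)\le\eta_k\Lambda,\qquad\text{where }\ \eta_k=\max\big\{e^{-2^{k-2}},\ 1/\psi(e^{2^{k-2}})\big\}.
$$
This is clear if $Mu(z)\le e^{-2^{k-2}}\Lambda$. Otherwise $U/\Lambda\ge e^{2^{k-2}}$ wherever $U\neq0$, and the claim follows from $\av{u\,\psi(u/\Lambda)}_Q\le\Lambda$, which holds for all $Q\ni z$.

Since $\|U\|_\infty\le e^{2^{k+1}}\Lambda$ and $s_k'>2^k$, \eqref{interp} now gives
$$
M_{s_k}U(z)\le e^2\eta_k^{-1/s_k'}\eta_k\Lambda\le e^3\eta_k\Lambda.
$$
Thus
\begin{equation}\label{hk}
\lambda^u_{h_k}(t)\lesssim\frac{\gamma_k\eta_k}t\int|f|\,M_\Psi u.
\end{equation}

\medskip\noindent
\emph{Step 5: summation.} By \eqref{dec}, \eqref{gk}, \eqref{hk} and Lemma~\ref{SW},
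$$
\lambda^u_{Tf}(1)\lesssim\sum_{k\ge0}\gamma_k\log(e+k)\int_{D_k\setminus D_{k-1}}|f|\,Mu+\sum_{k\ge1}\gamma_k\eta_k\log(e+k)\int|f|\,M_\Psi u.
$$
The numerical series in the last term converges, by \eqref{dini} and the doubling of $\Gamma$. If $p=1$, the first sum reduces to the term $k=0$. If $p>1$ and $k\ge1$, then $\ell_1(|f|)^{p-1}\ge2^{k-1}$ outside $D_{k-1}$. In every case,
$$
\gamma_k\log(e+k)|f|\lesssim\Phi(|f|)\qquad\text{on }D_k\setminus D_{k-1},
$$
and the proof is complete.
\end{proof}

\subsection{Optimality}

Here $n=1$ and $\beta>1/p$, the numbers $a,b$ are those in \eqref{ab}, and constants may depend on $\beta$.

\begin{theorem}\label{opt}
\begin{enumerate}
\item[(a)] Let $p>1$. There are positive linear operators $S_0$ and $S_{1/p}$ with
$$
\|S_0\|_{L^p(w)\to L^{p,\infty}(w)}+\|S_{1/p}\|_{L^p(w)\to L^p(w)}\le C[w]_{A_p}^\beta
$$
and the following property. If $\theta\in\{0,1/p\}$, $\Phi_0(0)=0$ and $\Phi_0(t)=o(t\,\ell_1(t)^a\ell_3(t)^{1-\theta})$ as $t\to\infty$, then the inequality $|\{|S_\theta f|>1\}|\lesssim\int\Phi_0(|f|)+\int|f|$ is false.
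\item[(b)] Let $p\ge1$. There is a positive linear operator $S$ with $\|S\|_{L^p(w)\to L^p(w)}\le C[w]_{A_p}^\beta$ such that \eqref{goal} for $S$ implies
\begin{equation}\label{nec}
\sum_k\frac{2^{kb}}{\psi(e^{2^k})}<\infty.
\end{equation}
In particular, \eqref{goal} fails for $\psi=\ell_1^b\,\ell_2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $K=[w]_{A_p}$ and, if $p>1$, let $\sigma=w^{1-p'}$, so that $[\sigma]_{A_{p'}}=K^{p'-1}$. By \eqref{RH} and H\"older's inequality, for $E\subset Q$,
\begin{equation}\label{decay}
\frac{w(E)}{w(Q)}\le2\Big(\frac{|E|}{|Q|}\Big)^{c/K},\qquad\frac{\sigma(E)}{\sigma(Q)}\le2\Big(\frac{|E|}{|Q|}\Big)^{c/K^{p'-1}}.
\end{equation}
We also use that $\sum_{k\ge0}2^{k\alpha}e^{-c2^k/R}\le C_\alpha R^\alpha$ for $\alpha>0$ and $R\ge1$.

(a) For $k\ge1$, let $I_k=[k,k+1]$, $J_k=[k,k+e^{-2^k}]$, and
$$
\omega_k(x)=\frac{\chi_{[0,2k]}(x)}{1+|x-k|},\qquad S_\theta f=\sum_{k\ge1}\frac{2^{ka}}{\log^\theta(e+k)}\Big(\int_{J_k}f\Big)\omega_k.
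$$
The $A_p$ condition gives $w([k-R,k+R])\le K(2R)^p\sigma(I_k)^{1-p}$ for $R\ge1$. Taking dyadic values of $R$, we find
$$
\|\omega_k\|_{L^{p,\infty}(w)}+\frac{\|\omega_k\|_{L^p(w)}}{\log^{1/p}(e+k)}\le CK^{1/p}\sigma(I_k)^{-1/p'}.
$$
Moreover, $\int_{J_k}|f|\le\sigma(J_k)^{1/p'}\|f\|_{L^p(w)}$. As $L^{p,\infty}(w)$ is normable, \eqref{decay} bounds both operator norms by
$$
CK^{1/p}\sum_k2^{ka}e^{-c2^k/K^{p'-1}}\le CK^{1/p+a(p'-1)}=CK^\beta.
$$
Now take
$$
f_N=A(\log N)^{\theta-1}\sum_{N<k\le2N}2^{-ka}e^{2^k}\chi_{J_k}.
$$
Since $\sum_{N<k\le2N}\omega_k\ge c\log N$ on $[N,2N]$, a large constant $A$ makes $S_\theta f_N>1$ on that interval. For large $N$, we have $\ell_1(f_N)\approx2^k$ and $\ell_3(f_N)\approx\log N$ on $J_k$. Hence $\int\Phi_0(f_N)+\int f_N=o(N)$.

(b) Let $R_k=2^{kb}$, $E_k=[R_k,R_k(1+e^{-2^k})]$ and $Q_k=[0,2R_k]$ for $k\ge k_0$, where $k_0$ is so large that $R_{k_0}\ge2$ and the $E_k$ are disjoint. Define
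$$
Sf=\Big(\int_0^1f\Big)\sum_{k\ge k_0}\chi_{E_k}.
$$
Since $\av{|f|}_{Q_k}\le(K/w(Q_k))^{1/p}\|f\|_{L^p(w)}$, \eqref{decay} bounds the norm of $S$ by $CK^{1/p}\sum_k2^{kb}e^{-c2^k/K}\le CK^\beta$. Take
$$
f=2\chi_{[0,1]},\qquad u=\sum_{k=k_0}^N\frac{e^{2^k}}{\psi(e^{2^k})}\chi_{E_k}.
$$
Then $\int_{E_k}\Psi(u)\le R_k$, and an interval meeting both $[0,1]$ and $E_k$ has length at least $R_k/2$. So $Mu\le M_\Psi u\le C$ on $[0,1]$, and the right side of \eqref{goal}, with $y=1$, is bounded independently of $N$. The left side is $\sum_{k=k_0}^N2^{kb}/\psi(e^{2^k})$.
\end{proof}

\begin{remark}\label{gap}
The sufficient condition \eqref{dini} and the necessary condition \eqref{nec} differ by the factor $\log(e+k)$. They settle the scale $\psi=\ell_1^b\ell_2^{\,\rho}$, where \eqref{goal} holds for all our operators if and only if $\rho>1$. In the finer scale $\psi=\ell_1^b\ell_2\ell_3^{\,\rho}$, it holds for $\rho>2$ and fails for $\rho\le1$, and we have not decided the range $1<\rho\le2$. A gap of one factor $\ell_3^{1+\varepsilon}$ is also open for Calder\'on--Zygmund operators \cite{DLR,CLO,RR}.
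\end{remark}

\begin{remark}
Theorem~\ref{main} is false for arbitrary pairs, even when $\beta=1/p$. Let $p>1$, $0<\delta<1$, $Q=[0,1]$ and $E\subset Q$. If $K=[w]_{A_p}\le\delta^{-p}$, then \eqref{decay} gives $\eta=\eta(\delta)\in(0,1)$ such that
$$
|E|^p\le w(E)\sigma(E)^{p-1}\le CK|E|^\eta\,w(E)/w(Q).
$$
If $K>\delta^{-p}$, then $w(Q)\le K\delta^pw(Q)$. In both cases the functions
$$
g=2\chi_Q,\qquad f=\delta\chi_{Q\setminus E}+|E|^{\eta/p-1}\chi_E
$$
satisfy $\|g\|_{L^p(w)}\le CK^{1/p}\|f\|_{L^p(w)}$, with $C$ independent of $\delta$ and $E$. Let $\Phi_0$ be continuous, with $\Phi_0(0)=0$ and $\Phi_0(t)=O(t^r)$ at infinity for every $r>1$. Letting $|E|\to0$ and then $\delta\to0$, both $\int\Phi_0(f)$ and $|\{Mf>1\}|$ tend to $0$, whereas $|\{g>1\}|=1$.
\end{remark}

\section{Applications}\label{S:appl}

\subsection{Extrapolation for $A_q$ weights}

For $1<q<p$, the usual extrapolation theorem \cite{D} gives a weak-type constant of order $\varphi(C[w]_{A_q}^{(p-1)/(q-1)})$. Inserting Theorem~\ref{two} in its proof gives a smaller one.

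\begin{theorem}\label{Aq}
Let $T$ be sublinear and satisfy \eqref{H}, and let $1<q<p$. Then, for every $w\in A_q$,
$$
\|Tf\|_{L^{q,\infty}(w)}\le C[w]_{A_q}^{1/q}\,\Gamma\Big(C(q')^{p-1}[w]_{A_q}^{\frac{p-1}{q-1}}\Big)\|f\|_{L^q(w)}.
$$
If $\varphi(t)=Ct^\beta$ with $\beta>1/p$, the resulting exponent of $[w]_{A_q}$ is $\frac1q+\frac a{q-1}$, and it cannot be lowered.
\end{theorem}

\begin{proof}
Recall \cite{B,HP} that $M$ has norm $m\le Cq'[w]_{A_q}^{1/(q-1)}$ on $L^q(w)$, and weak-type norm at most $C[w]_{A_q}^{1/q}$. For $f\ne0$, Rubio de Francia's function $F=\sum_{j\ge0}(2m)^{-j}M^j|f|$ satisfies $|f|\le F$, $MF\le2mF$ and $\|F\|_{L^q(w)}\le2\|f\|_{L^q(w)}$. Put
$$
v=w\,(F/\tau)^{q-p},\qquad U=w\chi_{\{MF\le\tau\}}.
$$
H\"older's inequality gives $\kappa_Q(v)\le\av{w^{1-q'}}_Q^{q-1}\av{F/\tau}_Q^{p-q}$. Therefore
$$
[U,v]_{A_p}\le[w]_{A_q},\qquad[v]_{A_p}\le(2m)^{p-q}[w]_{A_q}\le C(q')^{p-1}[w]_{A_q}^{\frac{p-1}{q-1}}.
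$$
Let $\gamma$ be the value of $\Gamma$ in the statement. By Theorem~\ref{two},
$$
\lambda^w_{Tf}(y)\le\lambda^w_{MF}(\tau)+\lambda^U_{Tf}(y)\le C[w]_{A_q}\big(\tau^{-q}+\gamma^py^{-p}\tau^{p-q}\big)\|f\|_{L^q(w)}^q,
$$
and we choose $\tau=y/\gamma$.

For the last assertion, use $S_0$ with $w(x)=|x-k|^{(q-1)(1-2^{-k})}$ and truncations of $f=w^{1-q'}\chi_{J_k}$. Here $[w]_{A_q}\approx2^{k(q-1)}$, $\int f=\|f\|^q_{L^q(w)}\approx2^k$ and $w(I_k)\approx1$. So the weak-type norm of $S_0$ is at least a multiple of $2^{k(a+1/q')}\approx[w]_{A_q}^{1/q+a/(q-1)}$.
\end{proof}

The usual exponent is $\beta\frac{p-1}{q-1}=\frac{a+1/p'}{q-1}$, while ours is $\frac{a+1/q'}{q-1}$.

\begin{remark}
Suppose that $\|T\|_{L^q\to L^{q,\infty}}\ge c(q')^\alpha$ as $q\to1$, with $\alpha>0$. Taking $w=1$ in Theorem~\ref{Aq}, we see that \eqref{H} with $p>1$ and $\varphi(t)=Ct^\beta$ forces
$$
\beta\ge\frac1p+\frac\alpha{p-1}.
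$$
This improves the lower bound $\alpha/(p-1)$ of P\'erez and Rivera-R\'ios \cite{PR}.
\end{remark}

\subsection{Extrapolation for $A_1$ weights}

For these weights there is no loss of iterated logarithms in the dependence on the weight.

\begin{theorem}
Let $T$ be sublinear and satisfy \eqref{H} with $\varphi(t)=Ct^\beta$, $\beta>1/p$, and let $\Phi$ be as in \eqref{goal}. Then, for every $u\in A_1$,
$$
\lambda^u_{Tf}(y)\lesssim[u]_{A_1}\int\Phi\Big(\frac{|f|}y\Big)u+\frac{[u]_{A_1}^{1+b}}y\int|f|\,u,
$$
and the exponent $1+b$ cannot be lowered.
\end{theorem}

\begin{proof}
Take $y=1$. By \eqref{RH}, there is $m$ with $2^m\approx[u]_{A_1}$ and $M_{s_k}u\le2[u]_{A_1}u$ for all $k\ge m$. Write
$$
f=f\chi_{D_m}+\sum_{k>m}f\chi_{D_k\setminus D_{k-1}}.
$$
Apply \eqref{scale} to the first piece, with $t=1/2$. Apply \eqref{scale} and Lemma~\ref{SW} to the functions $2|T(f\chi_{D_k\setminus D_{k-1}})|$, and sum as in Step~5.

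For the last assertion, use $S$ with $f=2\chi_{[0,1]}$ and $u(x)=|x-R_k|^{2^{-k}-1}$. Then $[u]_{A_1}\approx u(E_k)\approx2^k$ and $u([0,1])\approx2^{-kb}$.
\end{proof}

\section{The strong-type case}\label{S:strong}

A strong-type hypothesis does not change the exponent $a$, but it lowers the power of the triple logarithm. By Theorem~\ref{opt}(a), with $\theta=1/p$, the following result is optimal.

\begin{theorem}
Let $p>1$, $\beta>1/p$, and let $T$ be sublinear with $\|T\|_{L^p(w)\to L^p(w)}\le C[w]_{A_p}^\beta$ for all $w\in A_p$. Put $\Phi_*(t)=t\,\ell_1(t)^a\ell_3(t)^{1/p'}$. Then, for every $u\in A_1$ and $y>0$,
$$
\lambda^u_{Tf}(y)\le C_u\int\Phi_*\Big(\frac{|f|}y\Big)u.
$$
\end{theorem}

\begin{proof}
Constants may now depend on $[u]_{A_1}$. Take $y=1$, and put
$$
f_k=f\chi_{D_k\setminus D_{k-1}},\qquad m_k=2^{kb}M_{r_k}f_k,\qquad\alpha_k=2^{kb}\int|f_k|\,u.
$$
Since $|f_0|\le e$, we have $\lambda^u_{Tf_0}(1/2)\lesssim\int|f_0|^pu\lesssim\alpha_0$. By \eqref{Mr}, $\lambda^u_{m_k}(t)\lesssim\alpha_k/t$ for $t\ge\varepsilon_k$. In particular, $\Omega=\bigcup_{k\ge1}\{m_k>1\}$ satisfies $u(\Omega)\lesssim\sum\alpha_k$. For $k\ge1$, the function $f_k$ vanishes a.e.\ outside $\Omega$, because $|f_k|>1$ wherever it is nonzero.

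Fix $k\ge1$ with $f_k\ne0$, and let
$$
F=|f_k|+\frac{M_{r_k}f_k}{r_k'},\qquad v=uF^{1-p},\qquad U=u\,(M_{r_k}f_k)^{1-p}\chi_{\Omega^c}.
$$
As in \eqref{F}, $\av{F}_Q\le C\inf_QM_{r_k}f_k\le Cr_k'\inf_QF$. Hence $[U,v]_{A_p}\lesssim1$ and $[v]_{A_p}\lesssim2^k$. Apply the hypothesis with the weight given by Lemma~\ref{cone} for a small multiple of $U$. Since $f_kU=0$,
$$
\int|Tf_k|^pU\lesssim2^{k(\beta p-1)}\int|f_k|^pv\le2^{kbp}\int|f_k|\,u.
$$
That is,
\begin{equation}\label{strong}
\int_{\Omega^c}|Tf_k|^pm_k^{1-p}u\lesssim\alpha_k.
\end{equation}
Let $\nu_k=\log^{-1/p}(e+k)$. The inequality $X\le\mu+X^p\mu^{1-p}$, with $\mu=\nu_k\max\{m_k,\varepsilon_k\}$, shows that $|Tf_k|\le\varepsilon_k+G_k$ outside $\Omega$, where
$$
G_k=\nu_km_k\chi_{\{\varepsilon_k<m_k\le1\}}+\nu_k^{1-p}|Tf_k|^pm_k^{1-p}.
$$
By Lemma~\ref{SW} and \eqref{strong}, $\int_{\Omega^c}G_ku\lesssim\alpha_k\log^{1/p'}(e+k)$. Since $\sum_{k\ge1}\varepsilon_k<1/4$, Chebyshev's inequality gives
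$$
\lambda^u_{Tf}(1)\lesssim\sum_{k\ge0}\alpha_k\log^{1/p'}(e+k)\lesssim\int\Phi_*(|f|)\,u,
$$
where the last step is as in Step~5.
\end{proof}

For instance, every sublinear operator with a linear $A_2$ bound satisfies a weak-type estimate on $L\sqrt{\log L\,\log\log\log L}$, and the Young function of this class cannot be replaced by one of smaller order.

\begin{thebibliography}{99}

\bibitem{AABC} E. Agora, J. Antezana, S. Baena-Miret and M.J. Carro, \textit{Revisiting Yano and Zygmund extrapolation theory}, arXiv:2402.05324.

\bibitem{A} N.Yu. Antonov, \textit{Convergence of Fourier series}, East J. Approx. \textbf{2} (1996), 187--196.

\bibitem{BC} S. Baena-Miret and M.J. Carro, \textit{On weak-type $(1,1)$ for averaging type operators}, J. Funct. Anal. \textbf{284} (2023), 109902.

\bibitem{B} S.M. Buckley, \textit{Estimates for operator norms on weighted spaces and reverse Jensen inequalities}, Trans. Amer. Math. Soc. \textbf{340} (1993), 253--272.

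\bibitem{CLO} M. Caldarelli, A.K. Lerner and S. Ombrosi, \textit{On a counterexample related to weighted weak type estimates for singular integrals}, Proc. Amer. Math. Soc. \textbf{145} (2017), 3005--3012.

\bibitem{CD} M.J. Carro and C. Domingo-Salazar, \textit{Endpoint estimates for Rubio de Francia operators}, Trans. Amer. Math. Soc. \textbf{371} (2019), 1621--1648.

\bibitem{CGS} M.J. Carro, L. Grafakos and J. Soria, \textit{Weighted weak-type $(1,1)$ estimates via Rubio de Francia extrapolation}, J. Funct. Anal. \textbf{269} (2015), 1203--1233.

\bibitem{CST} M.J. Carro, J. Soria and R.H. Torres, \textit{Rubio de Francia's extrapolation theory: estimates for the distribution function}, arXiv:1011.2032.

\bibitem{CR} R.R. Coifman and R. Rochberg, \textit{Another characterization of BMO}, Proc. Amer. Math. Soc. \textbf{79} (1980), 249--254.

\bibitem{DLR} C. Domingo-Salazar, M.T. Lacey and G. Rey, \textit{Borderline weak-type estimates for singular integrals and square functions}, Bull. Lond. Math. Soc. \textbf{48} (2016), 63--73.

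\bibitem{D} J. Duoandikoetxea, \textit{Extrapolation of weights revisited: new proofs and sharp bounds}, J. Funct. Anal. \textbf{260} (2011), 1886--1901.

\bibitem{FS} C. Fefferman and E.M. Stein, \textit{Some maximal inequalities}, Amer. J. Math. \textbf{93} (1971), 107--115.

\bibitem{HP} T. Hyt\"onen and C. P\'erez, \textit{Sharp weighted bounds involving $A_\infty$}, Anal. PDE \textbf{6} (2013), 777--818.

\bibitem{LL} A. Laukkarinen and E. Lorist, \textit{Sparse domination implies convex body domination}, arXiv:2608.24802.

\bibitem{LNO} A.K. Lerner, F. Nazarov and S. Ombrosi, \textit{On the sharp upper bound related to the weak Muckenhoupt--Wheeden conjecture}, arXiv:1710.07700.

\bibitem{NRVV} F. Nazarov, A. Reznikov, V. Vasyunin and A. Volberg, \textit{A Bellman function counterexample to the $A_1$ conjecture: the blow-up of the weak norm estimates of weighted singular operators}, arXiv:1506.04710.

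\bibitem{PR} C. P\'erez and I.P. Rivera-R\'ios, \textit{A lower bound for $A_p$ exponents for some weighted weak-type inequalities}, arXiv:1710.00933.

\bibitem{RT} M.C. Reguera and C. Thiele, \textit{The Hilbert transform does not map $L^1(Mw)$ to $L^{1,\infty}(w)$}, Math. Res. Lett. \textbf{19} (2012), 1--7.

\bibitem{RR} I.P. Rivera-R\'ios, \textit{On entropy and Orlicz endpoint estimates and the dual Muckenhoupt--Wheeden estimate}, arXiv:2609.39812.

\bibitem{R} J.L. Rubio de Francia, \textit{Factorization theory and $A_p$ weights}, Amer. J. Math. \textbf{106} (1984), 533--547.

\bibitem{SW} E.M. Stein and N.J. Weiss, \textit{On the convergence of Poisson integrals}, Trans. Amer. Math. Soc. \textbf{140} (1969), 35--54.

\end{thebibliography}

\end{document}
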